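\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Eend}{\underline{End}}
\DeclareMathOperator{\Hhom}{\underline{Hom}}
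\DeclareMathOperator{\rk}{rk}

\title{Rigid connections with non-nilpotent $p$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Esnault and Groechenig proved that a rigid flat connection on a smooth projective complex variety has nilpotent $p$-curvature modulo almost all primes. They asked whether every rigid flat connection on a smooth projective variety of characteristic $p$ has nilpotent $p$-curvature, and proved this for odd $p$ when the variety lifts to $W_2(k)$ and the connection is cohomologically rigid. We show that the answer is negative, and that neither hypothesis can be removed. For every odd $p$ we construct a rigid counterexample on a surface which lifts to $W(k)$, and cohomologically rigid counterexamples of every rank $r\geq 2$. For every $p$ we construct cohomologically rigid counterexamples on trivial vector bundles. The latter come from a realization theorem: the representations of any finite-dimensional restricted Lie algebra are exactly the flat connections on trivial bundles over some smooth projective surface, with $p$-characters corresponding to $p$-curvatures.
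\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Simpson conjectured in \cite{Sim92} that rigid flat connections on smooth projective complex varieties are of geometric origin. By a theorem of Katz \cite{Kat70}, their reductions modulo large primes should then have nilpotent $p$-curvature. Esnault and Groechenig proved this in \cite[Theorem 1.4]{EG20}, and built on it their construction of $F$-isocrystals. We study whether nilpotency follows from rigidity in characteristic $p$ itself. Let $k$ be an algebraically closed field of characteristic $p>0$.

\begin{definition}\label{def:rigid}
A stable flat connection $(E,\nabla)$ on a smooth projective variety $X/k$ is \emph{rigid} if its universal deformation ring is Artinian, and \emph{cohomologically rigid} if $H^1_{dR}(X,\Eend(E))=0$. We call a flat connection \emph{irreducible} if its fibre at the generic point of $X$ has no non-zero proper subconnection.
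\end{definition}

Our deformations do not fix the determinant. A rigid connection is therefore an isolated point of the de Rham moduli space, with or without a condition on the determinant. An irreducible connection is stable for every polarization. The article \cite{EG20} closes with the following problem.

\begin{question}[Esnault--Groechenig, {\cite[Question A.8]{EG20}}]\label{q:EG}
Does an irreducible stable rigid flat connection on a smooth projective variety of characteristic $p$ always have nilpotent $p$-curvature?
\end{question}

Several results point towards a positive answer.
\begin{enumerate}
\item A rigid Higgs bundle is nilpotent in every characteristic, since Higgs fields can be rescaled \cite[Lemma 2.1]{EG20}.
\item On curves \cite{Gro16,CZ15} and on abelian varieties \cite{Hao19}, flat connections with arbitrary $p$-curvature can be compared with Higgs bundles.
\item The answer is positive if $p>2$, the variety lifts to $W_2(k)$, and the connection is cohomologically rigid \cite[Corollary A.7]{EG20}. This rests on the theory of Ogus--Vologodsky \cite{OV07}.
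\end{enumerate}
Esnault and Groechenig ask specifically whether one can drop the cohomological hypothesis in (3), and further the liftability. Our first main result shows that the cohomological hypothesis is needed, even for varieties which lift to characteristic zero.

\begin{theorem}[Liftable surfaces]\label{thm:lift}
Let $p$ be odd. There is a surface $X/k$ which lifts to a smooth projective $W(k)$-scheme, and an irreducible rigid flat connection on $X$, of rank $2p^2$ and with torsion determinant, whose $p$-curvature is not nilpotent.
\end{theorem}

The second shows that liftability is needed too, already in rank two.

\begin{theorem}[Every rank]\label{thm:rank}
Let $p$ be odd and $r\geq 2$. There is a smooth projective surface $X/k$ and an irreducible cohomologically rigid flat connection on $X$, of rank $r$ and with torsion determinant, whose $p$-curvature is not nilpotent.
\end{theorem}

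In both theorems the order of the determinant is prime to $p$. A flat bundle in characteristic $p$ may have non-zero rational Chern classes, so one might hope to recover nilpotency by requiring that they vanish. This fails as well.

\begin{theorem}[Trivial bundles]\label{thm:triv}
Let $p$ be any prime and let $r\geq 5$ be divisible by $p$. There is a smooth projective surface $X/k$ and a flat connection on $\sO_X^{\oplus r}$ with trivial determinant, stable for every polarization and cohomologically rigid, whose $p$-curvature is not nilpotent.
\end{theorem}

We deduce this from the following result. The representations in it are representations of the underlying Lie algebra, and need not be restricted.

\begin{theorem}[Realization of Lie algebras]\label{thm:lie}
Let $\fg$ be a restricted Lie algebra over $k$ with basis $x_1,\dots,x_n$. There is a smooth projective surface $X/k$ and a basis $\omega_1,\dots,\omega_n$ of $H^0(X,\Omega^1_X)$ with the following properties.
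\begin{itemize}
\item[(a)] For every finite-dimensional vector space $V$, the map
$$\rho\mapsto\nabla_\rho=d+\sum_i\rho(x_i)\,\omega_i$$
is a bijection from representations of $\fg$ on $V$ to flat connections on $V\otimes\sO_X$.
\item[(b)] The $p$-curvature of $\nabla_\rho$ is given by
$$\psi(\partial)=\sum_i\omega_i(\partial)^p\big(\rho(x_i)^p-\rho(x_i^{[p]})\big).$$
\item[(c)] If $[\fg,\fg]=\fg$, then $H^1_{dR}(X,(V\otimes\sO_X,\nabla_\rho))=H^1(\fg,V)$.
\end{itemize}
\end{theorem}

The surface in Theorem \ref{thm:lie} comes from the method of Godeaux, Serre and Raynaud \cite{Ser58,Ray79}, applied to a group scheme of height one. Antieau, Bhatt and Mathew \cite{ABM21} use this method to carry differential forms from classifying stacks to projective varieties. For Theorem \ref{thm:triv} we take $\fg=\mathfrak{sl}_r$ and add a central term to its $p$-operation. By (b) this changes the $p$-curvature, while by (c) it has no effect on rigidity.

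Theorems \ref{thm:lift} and \ref{thm:rank} use twisted connections on a power $A$ of a supersingular elliptic curve, with twist in the $k$-span of the Chern classes of some line bundles. They become flat connections on a variety where these line bundles have $p$-th roots, and the $p$-curvature is not nilpotent if the twist is not $\F_p$-rational. For Theorem \ref{thm:rank} we use an irrational linear relation between two Chern classes, of the kind studied by Ogus \cite{Ogu79}. For Theorem \ref{thm:lift} we construct a twisted connection of rank $p$, and show that two rank conditions on $3\times3$ matrices confine the twist of any deformation to a finite set. One condition comes from the Fourier--Mukai transform \cite{Muk81}, the other from the Azumaya property of differential operators \cite{BMR08}. A related obstruction to comparing connections with Higgs bundles was found by Zhang \cite{Zha26}: on a variety with a non-closed global one-form, this Azumaya algebra fails to split on some spectral cover of degree one.

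We prove no new case of Simpson's conjecture or of the $p$-curvature conjecture over the complex numbers. Our examples show that the analogue of Simpson's conjecture for flat connections in characteristic $p$ is false, since by Katz's theorem none of them is of geometric origin. One case of Question \ref{q:EG} which we leave open is recorded in Section \ref{sec:concl}.

\medskip
{\bf Conventions.} Varieties are integral and quasi-projective over $k$. We write $X'$ for the Frobenius twist of $X$, $F$ for Frobenius, and $\Theta_X$ for the tangent sheaf. Flat connections are locally free of finite rank, and we often omit $\nabla$ from the notation. The $p$-curvature is $\psi(\partial)=\nabla_\partial^p-\nabla_{\partial^{[p]}}$. It is $p$-linear in $\partial$, and its values are commuting horizontal endomorphisms \cite[Section 5]{Kat70}.

\section{Preliminaries}

Our connections are first constructed on open varieties of large dimension. This section collects the standard tools which move them to projective surfaces without changing their deformation rings.

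\subsection{Recollection on deformations}\label{sub:def}

Let $E$ be a flat connection on a smooth variety $U$. Assume that $H^0_{dR}(U,\Eend(E))=k$ and that $H^1_{dR}(U,\Eend(E))$ is finite-dimensional. Then the deformation functor of $E$ is prorepresented by a complete Noetherian local ring $R_E$. Its tangent space is $H^1_{dR}(U,\Eend(E))$, and obstructions lie in $H^2_{dR}(U,\Eend(E))$.

A map of graded vector spaces will be called a \emph{Lefschetz map} if it is bijective in degrees $0$ and $1$ and injective in degree $2$. A morphism of prorepresentable functors which is bijective on tangent spaces and injective on obstruction spaces is an isomorphism (see \cite{FM98}). Thus an operation such as pullback preserves $R_E$ whenever it induces a Lefschetz map on the cohomology of $\Eend(E)$.

\subsection{A Lefschetz theorem}

\begin{definition}
A smooth variety $U$ is \emph{almost projective} if it is open in a projective variety $\bar U$ and the complement is empty or of codimension at least $4$. It is \emph{liftable} if moreover there is a projective $W(k)$-scheme with reduced special fibre $\bar U$, containing an open subscheme which is smooth over $W(k)$ and has special fibre $U$.
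\end{definition}

Both properties are preserved by products. The first is preserved by the quotient under a finite group scheme acting on $\bar U$ and acting freely on $U$. For odd $p$, the second is preserved by such a quotient under an involution which lifts.

\begin{proposition}\label{prop:lef}
Let $U$ be almost projective of dimension at least $2$, and let $\sF$ be a flat connection on $U$. Let $\sP$ be a dense open subset of the Grassmann bundle of tangent $2$-planes of $U$. There is a smooth projective surface $X\subset U$ such that:
\begin{itemize}
\item[(a)] the map $H^q(U,\Omega_U^j\otimes\sF)\to H^q(X,\Omega_X^j\otimes\sF)$ is bijective for $q+j\leq1$ and injective for $q+j=2$;
\item[(b)] $H^*_{dR}(U,\sF)\to H^*_{dR}(X,\sF)$ is a Lefschetz map;
\item[(c)] the general tangent plane of $X$ lies in $\sP$;
\item[(d)] if $U$ is liftable, then $X$ lifts to a smooth projective $W(k)$-scheme.
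\end{itemize}
\end{proposition}

\begin{proof}
Fix a projective embedding of $\bar U$, coming from the lift in case (d). For every vector bundle $\sE$ on $U$ we have
\begin{equation}\label{eq:van}
H^q(U,\sE(-m))=0\qquad\text{for }q\leq2\text{ and }m\gg0.
\end{equation}
Indeed, the punctured cone over $U$ is smooth, and its complement in the affine cone over $\bar U$ has codimension at least $4$. By Grothendieck's finiteness theorem \cite[VIII, 2.3]{SGA2}, the graded module $\bigoplus_mH^q(U,\sE(m))$ is finitely generated for $q\leq2$, so it vanishes in very negative degrees.

If $\dim U=2$, then $U=\bar U$ and there is nothing to prove. Otherwise let $H\subset U$ be a general hypersurface section of large degree. By Bertini's theorems it is again almost projective. The kernel $K^j$ of $\Omega_U^j\to\Omega_H^j$ fits into an exact sequence
$$0\to\Omega_U^j(-H)\to K^j\to\Omega_H^{j-1}(-H)\to0.$$
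By \eqref{eq:van}, the restrictions to $H$ of $\sF(-H)$, $\sF(-2H)$ and $\Omega^1_U\otimes\sF(-H)$ have no cohomology in degrees $0$ and $1$. The conormal sequence then gives $H^0(H,\Omega_H^1\otimes\sF(-H))=0$. Hence $H^q(U,K^j\otimes\sF)=0$ for $q+j\leq2$, which proves (a) and (b) for $H\subset U$.

The pairs consisting of a tangent $2$-plane of $U$ and a hypersurface tangent to it form a projective bundle over the Grassmann bundle. This irreducible variety dominates the linear system, so a general $H$ has a tangent plane in $\sP$. Induction on the dimension proves (a)--(c).

For (d), lift the equations of the hypersurfaces. They cut out a projective $W(k)$-scheme with special fibre $X$. By properness it lies in the lift of $U$, and it is smooth by the Jacobian criterion.
\end{proof}

\subsection{Free actions}\label{sub:free}

Let $G$ be a finite group scheme, and let $V_0$ be the sum of the trivial representation and the group algebra. The point $[1:1]$ of the projective space of lines in $V_0$ has trivial stabilizer, so $G$ acts freely on a dense open subset. Let $\Pb$ be the projective space of lines in $V_0^{\oplus4}$, and let $\Pb_G^\circ\subset\Pb$ be the locus where $G$ acts freely. A point lies in $\Pb_G^\circ$ as soon as one of its four components is general, so the complement has codimension at least $4$. Therefore
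\begin{equation}\label{eq:P}
H^q(\Pb_G^\circ,\Omega^j)=H^q(\Pb,\Omega^j)\qquad\text{for }q\leq2.
\end{equation}
By the K\"unneth formula, pullback along $U\times\Pb_G^\circ\to U$ is a Lefschetz map on the de Rham cohomology of every flat connection. For $G=\Z/2$ the construction lifts to $W(k)$.

\section{Restricted Lie algebras and flat connections}

In this section we prove Theorems \ref{thm:lie} and \ref{thm:triv}. The prime $p$ is arbitrary.

\subsection{One-forms on an infinitesimal quotient}

Let $G$ be the group scheme of height one with restricted Lie algebra $\fg$. Put $P=\Pb_G^\circ$ and let $q\colon P\to Q=P/G$ be the quotient. Since $q$ is faithfully flat, $Q$ is smooth. Let $U$ be the almost projective variety with $U'=Q$. The relative Frobenius of $P$ is $G$-invariant, so it factors through a morphism $s'\colon Q\to P'$. Untwisting gives a morphism $s\colon U\to P$ with $q\circ s=F$.

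As $q$ is a $G$-torsor, the kernel of $dq$ is the subbundle of $\Theta_P$ freely generated by the vector fields $x_1,\dots,x_n$ of the action. Since $dF=0$, the map $ds$ takes values in this subbundle. We define one-forms $\omega_i$ on $U$ by
$$ds=-\sum_i\omega_i\otimes s^*x_i.$$

\begin{lemma}\label{lem:forms}
The forms $\omega_i$ are linearly independent at every point, and they span $H^0(U,\Omega_U^1)$. If $[\fg,\fg]=\fg$, then $H^1(U,\sO_U)=0$.
\end{lemma}

\begin{proof}
Let $N=\dim P$. The map $dq$ has rank $N-n$. At a closed point of $P$ we may therefore choose parameters $t_1,\dots,t_N$ such that $t_{n+1},\dots,t_N$ are functions on $Q$. We have
$$k[[t_1^p,\dots,t_n^p,t_{n+1},\dots,t_N]]\subset\widehat\sO_Q\subset\widehat\sO_P.$$
The last ring has rank $p^n$ over each of the first two, so these agree by normality. The image of $s'^*\Omega^1_{P'}$ in $\Omega_Q^1$ is thus the subbundle with basis $d(t_1^p),\dots,d(t_n^p)$. Its pullback to $P$ is the kernel $K$ of $q^*\Omega_Q^1\to\Omega_P^1$. By definition this image is also generated by the Frobenius twists $\omega_i'$. Hence the $\omega_i'$ are everywhere independent and trivialize $K$.

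By \eqref{eq:P} we have $H^0(P,\Omega^1_P)=0$ and $H^0(P,\sO_P)=k$. A global one-form on $Q$ therefore defines a section of $K$, and is a $k$-linear combination of the $\omega_i'$.

Finally $H^1(P,\sO_P)=0$, so descent gives $H^1(Q,\sO_Q)=\mathrm{Hom}(G,\G_a)$. This group embeds into the dual of $\fg/[\fg,\fg]$.
\end{proof}

\begin{lemma}\label{lem:psi}
For every representation $\rho$ of $\fg$ on $V$, the connection $\nabla_\rho$ on $V\otimes\sO_U$ is flat, and its $p$-curvature is as in Theorem \ref{thm:lie}(b).
\end{lemma}

\begin{proof}
Assume first that $\rho$ is restricted, so that it is a representation of $G$. A locally defined $G$-equivariant map $f\colon P\to V$ satisfies $x_i(f)=\rho(x_i)f$. Hence $\nabla_\rho(f\circ s)=0$. By descent these sections generate $V\otimes\sO_U$, so $\nabla_\rho$ has zero curvature and zero $p$-curvature. Taking $\rho$ faithful, we obtain
\begin{equation}\label{eq:MC}
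\sum_lx_l\,d\omega_l+\sum_{i<j}[x_i,x_j]\,\omega_i\wedge\omega_j=0.
\end{equation}
This implies flatness for every $\rho$.

Let $\partial$ be a local vector field and $\xi=\sum_i\omega_i(\partial)x_i\in\sO_U\otimes\fg$. By Jacobson's formula \cite[V.7]{Jac62}, $(\partial+\xi)^p-\partial^p-\xi^p$ is a universal linear combination of iterated brackets of $\partial$ and $\xi$. Hence $\psi(\partial)=\rho(\xi)^p+\rho(\eta)$ for a section $\eta$ of $\sO_U\otimes\fg$ which does not depend on $\rho$. The faithful restricted case shows that $\eta=-\xi^{[p]}$. We conclude because $\xi\mapsto\rho(\xi)^p-\rho(\xi^{[p]})$ is $p$-linear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lie}]
Apply Proposition \ref{prop:lef} to $U$ and $\sF=\sO_U$. On the resulting surface $X$, the $\omega_i$ form a basis of $H^0(X,\Omega^1_X)$, and the $\omega_i\wedge\omega_j$ with $i<j$ are linearly independent over $k$. Every connection on $V\otimes\sO_X$ is thus of the form $\nabla_\rho$ for a unique linear map $\rho\colon\fg\to\End(V)$. By \eqref{eq:MC} its curvature is
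$$\sum_{i<j}\big([\rho(x_i),\rho(x_j)]-\rho([x_i,x_j])\big)\,\omega_i\wedge\omega_j.$$
This proves (a), and (b) follows from Lemma \ref{lem:psi} by restriction.

In (c) we have $H^1(X,\sO_X)=0$. So $H^1_{dR}$ is the quotient of the closed forms in $V\otimes H^0(X,\Omega_X^1)=\mathrm{Hom}_k(\fg,V)$ by $\nabla_\rho(V)$. By \eqref{eq:MC} and the independence of the $\omega_i\wedge\omega_j$, the closed forms are the Lie algebra cocycles, and $\nabla_\rho(V)$ is the space of coboundaries.
\end{proof}

\subsection{Proof of Theorem \ref{thm:triv}}

We include the following computation in order to cover all characteristics.

\begin{lemma}\label{lem:H1}
For $r\geq5$ one has $H^1(\mathfrak{sl}_r,\mathfrak{gl}_r)=0$.
\end{lemma}

\begin{proof}
Decompose the cohomology into weight spaces for the diagonal torus of $GL_r$. Diagonal matrices of trace zero act by zero on cohomology. It therefore suffices to treat a cocycle $c\neq0$ whose weight $\mu\in\Z^r$ has all coordinates congruent modulo $p$.

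The matrix units $E_{ij}$ with $i\neq j$ generate $\mathfrak{sl}_r$, so $c(E_{ij})\neq0$ for one of them, of weight $\alpha$ say. Then $\mu=\beta-\alpha$, where $\beta$ is a root or zero. At most four coordinates of $\mu$ are non-zero, so all are divisible by $p$. Thus either $\mu=0$, or $p=2$ and $\mu=-2\alpha$. In the second case choose $l\neq i,j$. Then $c(E_{il})=c(E_{lj})=0$ for reasons of weight, and $E_{ij}=[E_{il},E_{lj}]$ gives a contradiction.

Hence $c(E_{ij})=t_{ij}E_{ij}$ for all $i\neq j$, with $t_{ij}+t_{jl}=t_{il}$ for distinct $i,j,l$. These relations imply $t_{ij}=-t_{ji}$, and then $t_{ij}=t_i-t_j$ for suitable $t_i\in k$. So $c$ is the commutator with a diagonal matrix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:triv}]
Since $p$ divides $r$, the identity matrix lies in the centre of $\fg=\mathfrak{sl}_r$. Choose a non-zero linear form $\chi$ on $\fg$ and set
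$$x^{[p]}=x^p-\chi(x)^p\cdot\id.$$
This differs from the usual $p$-operation by a $p$-linear map to the centre, so it makes $\fg$ a restricted Lie algebra. Let $X$ be the surface of Theorem \ref{thm:lie}, and let $\rho$ be the standard representation on $V=k^r$. The determinant of $\nabla_\rho$ is trivial. Its $p$-curvature is $\psi(\partial)=\theta(\partial)^p\cdot\id$, where $\theta=\sum_i\chi(x_i)\omega_i\neq0$, so it is not nilpotent. By Theorem \ref{thm:lie}(c) and Lemma \ref{lem:H1}, we have $H^1_{dR}(X,\Eend(V\otimes\sO_X))=0$.

It remains to check stability. For any polarization $V\otimes\sO_X$ is slope semistable. A globally generated torsion-free sheaf of degree zero is trivial, so a saturated subsheaf of degree zero has the form $V_1\otimes\sO_X$. If it is preserved by $\nabla_\rho$, then $V_1$ is preserved by every $\rho(x_i)$, because the $\omega_i$ are linearly independent. Hence $V_1$ is $0$ or $V$.
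\end{proof}

\section{Twisted connections on abelian varieties}

From now on $p$ is odd. We explain how to turn a twisted connection on an abelian variety into a flat connection with the same deformation ring, and give a first example.

\subsection{Recollection on twisted connections}\label{sub:twisted}

We refer to \cite[Section 2]{BB93} and \cite[2.3]{BMR08} for this formalism. Let $A$ be an abelian variety. The group $\mathbb{H}^2(A,\Omega_A^{\geq1})$ is the subspace $\mathrm{Fil}^1$ of $H^2_{dR}(A)=\bigwedge^2H^1_{dR}(A)$. Represent a class $b$ in it by a \v{C}ech cocycle $(\eta_{\alpha\beta},\kappa_\alpha)$ of one-forms and two-forms. A \emph{$b$-twisted connection} on a vector bundle is a family of local connections $\nabla_\alpha$ with
$$\nabla_\alpha-\nabla_\beta=\eta_{\alpha\beta}\cdot\id,\qquad\nabla_\alpha^2=\kappa_\alpha\cdot\id.$$
Cohomologous cocycles give equivalent categories, and twists add under tensor products. We fix signs so that a line bundle $L$ has a $c_1(L)$-twisted connection. We write $\bar b$ for the image of $b$ in
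$$H^1(A,\Omega_A^1)=H^1(A,\sO_A)\otimes H^0(A,\Omega_A^1),$$
and $\rk\bar b$ for its rank as a tensor. The Atiyah class of a bundle with a $b$-twisted connection is $\pm\bar b\cdot\id$.

Let $\tau=[-1]$. It acts by $-1$ on $H^1_{dR}(A)$ and trivially on $H^2_{dR}(A)$. As $p$ is odd, we may use $\tau$-stable affine covers, and represent twists and equivalences between them by $\tau$-invariant cochains. Objects with a $\tau$-equivariant structure are called \emph{symmetric}.

Let $N_1,\dots,N_m$ be symmetric line bundles. They define a torsor under $T=\G_m^m$, with Atiyah algebroid
$$0\to\ft\otimes\sO_A\to\sA\to\Theta_A\to0,\qquad\ft=\mathrm{Lie}\,T.$$
An \emph{$\sA$-module} is a vector bundle with an action of this Lie algebroid. It has a $p$-curvature $\psi(\xi)=\xi^p-\xi^{[p]}$, for $\xi\in\sA$. The central subalgebra $\ft$ acts by endomorphisms. If it acts by scalars $a=(a_1,\dots,a_m)$, we call $a$ the \emph{residue}; coordinates are chosen so that the residue of $N_i$ is the $i$-th basis vector. An $\sA$-module with residue $a$ is the same thing as a connection twisted by $\sum_ia_ic_1(N_i)$. The $i$-th generator of $\ft$ then has $p$-curvature $a_i^p-a_i$.

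We write $H^*(\sA,E)$ for the hypercohomology of $\bigwedge^\bullet\sA^\vee\otimes E$. Symmetric deformations of a symmetric $\sA$-module $E$ are governed by $H^*(\sA,\Eend(E))^\tau$, as in Subsection \ref{sub:def}. If all endomorphisms of $E$ are scalar, they are prorepresented by a ring $R_E$. The residue is allowed to vary in these deformations.

\subsection{Removing the twist}\label{sub:untwist}

Let $\Pi=(\Pb^3\times\Pb^3)^m$. Let $U\to A\times\Pi$ be the $T$-torsor of the line bundles $N_i\boxtimes\sO_i(-p,p)$, where the index refers to the $i$-th factor of $\Pi$. The bundles $\sO_i(-p,p)$ are Frobenius pullbacks, so they have flat connections with zero $p$-curvature. These identify the Atiyah algebroid of $U$ with $\sA\boxplus\Theta_\Pi$, compatibly with $p$-operations. An $\sA$-module $E$ therefore pulls back to a flat connection $E_U$ on $U$. Its $p$-curvature is that of $E$ on sections of $\sA$, and is zero on sections of $\Theta_\Pi$.

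The involution $\tau$ acts on $U$, over the identity of $\Pi$. We put
$$Y=(U\times\Pb^\circ_{\Z/2})/\tau.$$
If $E$ is symmetric, the pullback of $E_U$ descends to a flat connection $E_Y$ on $Y$.

\begin{proposition}\label{prop:untwist}
The variety $Y$ is almost projective. It is liftable if $A$ and the $N_i$ lift to a projective abelian scheme over $W(k)$ with symmetric line bundles. For every symmetric $\sA$-module $E$, the map
$$H^*(\sA,E)^\tau\to H^*_{dR}(Y,E_Y)$$
is a Lefschetz map. In particular, if all endomorphisms of $E$ are scalar, then the same holds for $E_Y$, and $R_{E_Y}\simeq R_E$.
\end{proposition}

\begin{proof}
For the first two assertions we may take fibre products over $A$ and so assume $m=1$. The Veronese embedding of $\Pb^3$ realizes $\sO(-p)$ as a subbundle of $S\otimes\sO$, for a vector space $S$. In the bundle of lines in $(N_1\otimes S)\oplus(\sO_A\otimes S)$, consider the fibrewise join of the two Veronese varieties. Its fibres over $A$ have dimension $7$, and $U$ is the complement of the two Veronese varieties, which have codimension $4$. This compactification is $\tau$-equivariant and lifts together with $(A,N_1)$.

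The pushforward to $A\times\Pi$ of the de Rham complex of $E_U$ decomposes according to the characters $\mu\in\Z^m$ of $T$. This gives
$$H^*_{dR}(U,E_U)=\bigoplus_\mu H^*(\sA,E\otimes N^\mu)\otimes H^*_{dR}(\Pi,\sO(-p\mu,p\mu)).$$
If $\mu\neq0$, the line bundle is negative on one of the factors $\Pb^3$. We have $H^q(\Pb^3,\Omega^j(-l))=0$ for $l>0$ and $q\leq2$, so such a summand vanishes in degrees at most $2$. Since $H^0_{dR}(\Pi)=k$ and $H^1_{dR}(\Pi)=0$, the map $H^*(\sA,E)\to H^*_{dR}(U,E_U)$ is a Lefschetz map. We conclude by Subsection \ref{sub:free}, after taking $\tau$-invariants.
\end{proof}

\subsection{A supersingular elliptic curve}\label{sub:C}

Let $C$ be a supersingular elliptic curve and let $\Lambda=\sO_C(0)$. The ring $\End(C)$ acts on $H^0(C,\Omega_C^1)$ through a surjection onto $\F_{p^2}$. We choose $\iota\in\End(C)$ whose image is not in $\F_p$. Its two eigenvalues on $H^1_{dR}(C)$ are distinct, so the Hodge filtration lifts to an eigenline in $H^1_{\rm crys}(C/W(k))$. By Grothendieck--Messing theory \cite{Mes72}, the pair $(C,\iota)$ lifts to $W(k)$.

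Let $x\in H^1_{dR}(C)$ be an eigenvector of $\iota$ outside $H^0(C,\Omega^1_C)$. As $C$ is supersingular, $y=Fx$ spans $H^0(C,\Omega_C^1)$; here $F$ is the $p$-linear action of the absolute Frobenius. We scale $x$ so that $c_1(\Lambda)=x\wedge y$. On a power of $C$ we write $x_i,y_i$ for the pullbacks from the $i$-th factor.

\begin{proposition}\label{prop:one}
On $A=C^2$ there is a symmetric line bundle $N_1$ and a symmetric $\sA$-module $E$ of rank one, with non-zero $p$-curvature, such that $H^1(\sA,\Eend(E))^\tau=0$.
\end{proposition}

\begin{proof}
Choose $f\in\End(C)$ of degree divisible by $p$ but not by $p^2$. Both $f$ and its dual are inseparable, so $f^*y=0$ and $f^*x=cy$ for some $c\in k$. We have $c\neq0$, since $\deg f$ is the determinant of $f$ on crystalline cohomology. Put
$$N_1=(\pr_1+f\pr_2)^*\Lambda\otimes\pr_1^*\Lambda^{-1},\qquad E=(\pr_1+f\iota\,\pr_2)^*\Lambda\otimes\pr_1^*\Lambda^{-1}.$$
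Then $c_1(N_1)=c\,y_2\wedge y_1\neq0$ and $c_1(E)=a\,c_1(N_1)$, where $a\notin\F_p$ is the eigenvalue of $\iota$ on $y$. So $E$ is a symmetric $\sA$-module with residue $a$, and $a^p-a\neq0$. There is a $\tau$-equivariant exact sequence
$$H^1_{dR}(A)\to H^1(\sA,\sO_A)\to k\xrightarrow{\pm c_1(N_1)}H^2_{dR}(A).$$
The last map is injective, and $H^1_{dR}(A)^\tau=0$.
\end{proof}

\section{A rigid twisted connection of rank $p$}\label{sec:p}

For Theorem \ref{thm:lift} we may only use line bundles $N_i$ which lift to $W(k)$. This section provides the required substitute for Proposition \ref{prop:one}. Here $A=C^d$, so that Frobenius acts by zero on $H^1(A,\sO_A)$.

\subsection{Existence}

A vector bundle is \emph{unipotent} if it is a successive extension of trivial line bundles.

\begin{lemma}\label{lem:exist}
For every $v\in H^1_{dR}(A)$ there is a unipotent bundle of rank $p$ with a symmetric $(v\wedge Fv)$-twisted connection.
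\end{lemma}

\begin{proof}
Represent $v$ by a cocycle of functions $c_{\alpha\beta}$ and closed one-forms $\omega_\alpha$, with $dc_{\alpha\beta}=\omega_\alpha-\omega_\beta$. Since Frobenius kills $H^1(A,\sO_A)$, we can write $c_{\alpha\beta}^p=f_\alpha-f_\beta$. The forms $df_\alpha$ glue to a global form $w$, which represents $-Fv$. We may assume that $\tau$ acts by $-1$ on all of these data.

Glue the algebras $\sO[z_\alpha]/(z_\alpha^p-f_\alpha)$ by $z_\alpha-z_\beta=c_{\alpha\beta}$. The resulting bundle has rank $p$, and the filtration by degree shows that it is unipotent. It has a global endomorphism $\delta=\partial/\partial z_\alpha$, with $[\delta,z_\alpha]=1$. Let $d_\alpha$ be the local connection with horizontal basis $1,z_\alpha,\dots,z_\alpha^{p-1}$. The substitution $z_\beta=z_\alpha-c_{\alpha\beta}$ gives $d_\alpha=d_\beta-dc_{\alpha\beta}\,\delta$. Hence the $d_\alpha+\omega_\alpha\delta$ glue to a flat connection $\nabla$.

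For $t\in k$ put $\nabla_\alpha=\nabla+tz_\alpha w$, so that $\nabla_\alpha-\nabla_\beta=tc_{\alpha\beta}w$. The only non-constant entry in the matrix of $z_\alpha$ is $f_\alpha$. Thus $[\nabla,z_\alpha]=\omega_\alpha\cdot\id+w\cdot\epsilon$ for a constant matrix $\epsilon$, and the curvature of $\nabla_\alpha$ is
$$t\,[\nabla,z_\alpha]\wedge w=t\,\omega_\alpha\wedge w\cdot\id.$$
The twist is therefore $\pm t\,v\wedge Fv$, and we take $t=\pm1$. The symmetric structure is given by $z_\alpha\mapsto-z_\alpha$.
\end{proof}

\subsection{Two rank estimates}

The next two lemmas hold over any algebraically closed extension of $k$. Let $\hat A$ be the dual abelian variety. A bundle on $A$ is \emph{homogeneous} if its Fourier--Mukai transform is, up to shift, a sheaf of finite length. The length is then the rank of the bundle. Unipotent bundles are homogeneous. The transform is an equivalence which exchanges translation with tensoring by line bundles of degree zero \cite{Muk81}, also in families.

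\begin{lemma}\label{lem:rank1}
If a homogeneous bundle $E$ of rank $p$ has a $b$-twisted connection, then $\rk\bar b\leq1$.
\end{lemma}

\begin{proof}
Let $S$ be the corresponding sheaf of length $p$ on $\hat A$. Contracting the Atiyah class of $E$ with an invariant vector field gives the class of a first-order translate of $E$. Under the transform, this class lies in the image of $H^1(\hat A,\sO)\to\Ext^1(S,S)$. That map factors through $H^1(\hat A,\Eend(S))=0$. So the Atiyah class vanishes, that is, $\bar b\cdot\id_E=0$.

It follows that the kernel of $H^1(A,\sO_A)\to\Ext^1(E,E)$ has dimension $s\geq\rk\bar b$. The $p$-operation on $H^1(A,\sO_A)=\mathrm{Lie}\,\hat A$ is zero, so this kernel is the Lie algebra of a subgroup $\alpha_p^s\subset\hat A$. First-order translation by an element of the kernel preserves $S$ up to isomorphism. The corresponding invariant derivation therefore preserves the annihilator of $S$. Thus $\alpha_p^s$ acts on the scheme-theoretic support $\Sigma$ of $S$. The action is free, so $p^s$ divides the length of $\Sigma$. But $\sO(\Sigma)$ is a commutative subalgebra of $\End_k(H^0(S))$, and so has dimension less than $p^2$. Hence $s\leq1$.
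\end{proof}

For the second estimate, fix $N_1,\dots,N_m$ and a residue $a$, and put
$$\lambda(a)=\sum_i(a_i^p-a_i)\,\overline{c_1(N_i')}\in H^1(A',\Omega_{A'}^1).$$
Let $D_a$ be the quotient of the enveloping algebra of $\sA$ in which $\ft$ acts by $a$. We use the following result of Bezrukavnikov, Mirkovi\'c and Rumynin \cite[2.3]{BMR08}. The $p$-curvature identifies the centre of $F_*D_a$ with the functions on a $T^*A'$-torsor $\sT_a\to A'$ of class $\pm\lambda(a)$, and $D_a$ is an Azumaya algebra of rank $p^{2d}$ on $\sT_a$.

\begin{lemma}\label{lem:rank2}
Let $E$ be an $\sA$-module of rank $p$ with residue $a$. Then $\rk\lambda(a)\leq1$. If $\rk\lambda(a)=1$, then the following hold.
\begin{itemize}
\item[(a)] At the generic point, the $p$-curvatures of $E$ generate a purely inseparable field extension of $k(A')$ of degree $p$.
\item[(b)] All endomorphisms of $E$ are scalar.
\item[(c)] If $E$ is symmetric, then $\Ext^1_{D_a}(E,E)^\tau=0$.
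\end{itemize}
\end{lemma}

\begin{proof}
Let $s=\rk\lambda(a)$. In a suitable trivialization $T^*A'=A'\times\G_a^d$, the class of $\sT_a$ is $(v_1,\dots,v_s,0,\dots,0)$, with linearly independent $v_i\in H^1(A',\sO)$. The $v_i$ define a subgroup $\alpha_p^s$ of the dual of $A'$. Dualizing the quotient by this subgroup gives an isogeny of abelian varieties $B\to A'$ with kernel $\alpha_p^s$, and
$$\sT_a=(B\times\G_a^d)/\alpha_p^s.$$
The projection $\nu\colon\sT_a\to\G_a^d/\alpha_p^s$ is a $B$-torsor over an affine space. Its fibres are copies of $B$, purely inseparable of degree $p^s$ over $A'$.

The module $E$ defines a coherent $D_a$-module $\sE$ on $\sT_a$. Its pushforward to $A'$ is $F_*E$, which has rank $p^{d+1}$. The support of $\sE$ is finite and surjective over $A'$. Being proper, it lies in finitely many fibres of $\nu$, and so it contains one of them, say $B_0$. By the Azumaya property, $\sE$ has length at least $p^d$ at the generic point of $B_0$. Hence $p^{d+1}\geq p^{s+d}$, and $s\leq1$.

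Assume $s=1$. Then equality holds, so the generic fibre of $F_*E$ is a vector space of dimension $p^d$ over $k(B_0)$. This proves (a). Since $F_*E$ is locally free, $\sE$ is a maximal Cohen--Macaulay module on the smooth variety $B_0$. It is thus a vector bundle of rank $p^d$ which splits $D_a|_{B_0}$. \'Etale locally, Morita equivalence takes $\sE$ to $\sO_{B_0}$. This gives (b), and an exact sequence
$$0\to H^1(B_0,\sO)\to\Ext^1_{D_a}(E,E)\to H^0(B_0,\mathcal{N}),$$
where $\mathcal{N}$ is the normal bundle of $B_0$ in $\sT_a$.

If $E$ is symmetric, then $\tau$ preserves $B_0$ and this sequence. It acts on $B_0$ by a lift of $[-1]$, hence by $-1$ on $H^1(B_0,\sO)$. Its action on $\sT_a$ is compatible with inversion on $\G_a^d$. It therefore acts on the base of $\nu$ by inversion followed by a translation. As $H^0(B_0,\mathcal{N})$ is the tangent space of this base at $\nu(B_0)$, the action on it is by $-1$ as well. This proves (c).
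\end{proof}

\subsection{Rigidity}

We now take $d=3$. We identify a $3\times3$ matrix $h$ with the class $\sum h_{ij}\,x_i\wedge y_j$, so that $\rk\bar h$ is the rank of the matrix. Let $\sigma$ be the $p$-linear operator
$$\sigma(h)_{ij}=h_{ji}^p.$$
Its fixed points are the Hermitian matrices over $\F_{p^2}$.

Consider a homomorphism $C^3\to C$ with components in $\Z[\iota]$, and let $u_1,u_2,u_3\in\F_{p^2}$ be their eigenvalues on $x$. The pullback of $\Lambda$ has Chern class $(u_iu_j^p)_{ij}$. Such matrices generate the group of Hermitian matrices. Every Hermitian matrix is therefore the Chern class of a symmetric line bundle defined on the lift of $A$ given by Subsection \ref{sub:C}.

Let $v\in k^3$ be a vector whose coordinates form a basis of $\F_{p^6}$ over $\F_{p^2}$. Let $v_j$ be obtained by raising its coordinates to the power $p^j$. Both $(v_0,v_2,v_4)$ and $(v_1,v_3,v_5)$ are bases of $k^3$. We define matrices $e_j$, for $j\in\Z/6$, by
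\begin{gather*}
e_0=v_0\otimes v_1,\qquad e_1=v_2\otimes v_1,\qquad e_2=v_2\otimes v_3,\\
e_3=v_4\otimes v_3,\qquad e_4=v_4\otimes v_5,\qquad e_5=v_0\otimes v_5.
\end{gather*}
They are linearly independent, and $\sigma(e_j)=e_{j+1}$.

\begin{lemma}\label{lem:hex}
Let $b=\sum_jb_je_j$ have coefficients in a field containing $k$, with $\sum_jb_j=1$. If both $b$ and $\sigma(b)-b$ have rank at most one, then $b$ is one of the $e_j$.
\end{lemma}

\begin{proof}
In the two bases above, $b$ is the matrix
$$\begin{pmatrix}b_0&0&b_5\\ b_1&b_2&0\\ 0&b_3&b_4\end{pmatrix}.$$
If $i\neq j$ are not adjacent in $\Z/6$, then $\pm b_ib_j$ is a $2\times2$ minor. So a matrix of this shape and of rank at most one involves at most two indices, which are adjacent. Write $b=b_je_j+b_{j+1}e_{j+1}$. The coefficients of $e_j$ and $e_{j+2}$ in $\sigma(b)-b$ are $-b_j$ and $b_{j+1}^p$. By the same observation, one of them vanishes.
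\end{proof}

\begin{proposition}\label{prop:p}
On $A=C^3$ there are symmetric line bundles $N_1,\dots,N_5$, lifting to $W(k)$ together with $A$, and a symmetric $\sA$-module $E$ of rank $p$, such that $E$ satisfies Lemma \ref{lem:rank2}(a) and (b) and the ring $R_E$ is Artinian.
\end{proposition}

\begin{proof}
The $\sigma$-fixed points in the span of the $e_j$ are the matrices $\sum_jc^{p^j}e_j$ with $c\in\F_{p^6}$, and they span it over $k$. Choose a basis $h_1,\dots,h_5$ of those with $\mathrm{Tr}_{\F_{p^6}/\F_p}(c)=0$, and one matrix $h_0$ with $\mathrm{Tr}_{\F_{p^6}/\F_p}(c)=-1$. Choose liftable symmetric line bundles with $c_1(N_i)=h_i$ for $1\leq i\leq5$, and $c_1(M)=h_0$. The coefficients of $e_0+h_0$ have sum zero, so
$$e_0+h_0=\sum_{i=1}^5a_ih_i$$
for some $a\in k^5$.

Regard $v$ as an element of the span of $x_1,x_2,x_3$. Then $v\wedge Fv=e_0$. Let $E_0$ be the twisted connection of Lemma \ref{lem:exist}. Then $E=E_0\otimes M$ is a symmetric $\sA$-module with residue $a$. The Frobenius twist of a Hermitian matrix is its transpose. For any residue $\tilde a$ we therefore have
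\begin{equation}\label{eq:lambda}
\rk\lambda(\tilde a)=\rk(\sigma(b)-b),\qquad\text{where }b=\sum_{i=1}^5\tilde a_ih_i-h_0.
\end{equation}
In particular $\rk\lambda(a)=\rk(e_1-e_0)=1$, so all of Lemma \ref{lem:rank2} applies to $E$.

By Lemma \ref{lem:rank2}(b), all endomorphisms of a deformation of $E$ over an Artinian ring are scalar. Each deformation thus has a residue. This defines a local homomorphism $k[[t_1,\dots,t_5]]\to R_E$, such that the universal residue is $(a_i+t_i)_i$. By Lemma \ref{lem:rank2}(c), a symmetric first-order deformation with constant residue is trivial. Hence the homomorphism is surjective.

Suppose that $R_E$ is not Artinian. Then there is a local homomorphism $R_E\to k[[t]]$ for which the residue $\tilde a$ is not constant. By Grothendieck's existence theorem, the corresponding formal deformation comes from an $\sA$-module $\tilde E$ on $A\otimes_kk[[t]]$. The Fourier--Mukai transform of $\tilde E\otimes M^{-1}$ restricts on the special fibre to a shifted sheaf of finite length. It is therefore a shifted sheaf which is finite and flat over $k[[t]]$. So the geometric generic fibre of $\tilde E\otimes M^{-1}$ is homogeneous. It has a $b$-twisted connection, with $b$ as in \eqref{eq:lambda}.

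Lemma \ref{lem:rank1} gives $\rk b\leq1$. Lemma \ref{lem:rank2} and \eqref{eq:lambda} give $\rk(\sigma(b)-b)\leq1$. The coefficients of $b$ have sum $1$, so $b$ is one of the $e_j$ by Lemma \ref{lem:hex}. Thus $\tilde a$ is constant, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{thm:lift} and \ref{thm:rank}}

It remains to make the determinant torsion and to restrict to a surface on which the connection is irreducible. We treat the two theorems together, as the following cases.
\begin{itemize}
\item[(I)] $E$ is the module of Proposition \ref{prop:one}, and $r\geq2$.
\item[(II)] $E$ is the module of Proposition \ref{prop:p}, and $r=2$.
\end{itemize}
Let $U$, $Y$ and $E_Y$ be as in Subsection \ref{sub:untwist}. By Proposition \ref{prop:untwist}, the connection $E_Y$ has only scalar endomorphisms. In case (I) we have $H^1_{dR}(Y,\sO_Y)=0$. In case (II) the ring $R_{E_Y}$ is Artinian and $Y$ is liftable.

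\subsection{The eigenvalue of the $p$-curvature}

In both cases there is a non-zero $p$-linear form $u$ on the rational vector fields of $U$ such that the $p$-curvature of $E_U$ satisfies
\begin{equation}\label{eq:u}
\psi(\partial)^p=u(\partial)^p\cdot\id.
\end{equation}
In case (I), $u$ is the $p$-curvature itself.

In case (II), the field of Lemma \ref{lem:rank2}(a) embeds uniquely into $k(A)$ over $k(A')=k(A)^p$. Its image is $k(A)^p(\varphi)$ for a function $\varphi$ with $d\varphi\neq0$. For a rational section $\xi$ of $\sA$, let $u(\xi)$ be the image of $\psi(\xi)$. We set $u=0$ on $\Theta_\Pi$ and extend $p$-linearly. Then \eqref{eq:u} holds. The $u(\xi)$ generate $k(A)^p(\varphi)$, so
\begin{equation}\label{eq:du}
d(u(\partial))=\gamma(\partial)\,d\varphi
\end{equation}
for a non-zero $p$-linear form $\gamma$. Note that $d\varphi\neq0$ on $U$, since $U\to A$ is smooth.

\subsection{Induction along a cyclic cover}

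The group $\Gamma=\Z/r$ acts freely on $Z=Y^r\times\Pb^\circ_\Gamma$, permuting the factors $Y$ cyclically. Let $\pi\colon Z\to Z/\Gamma$ be the quotient map. The variety $Z/\Gamma$ is almost projective, and it is liftable in case (II). We put
$$\sG=\pr_1^*E_Y\otimes\pr_2^*E_Y^\vee.$$

\begin{lemma}\label{lem:ind}
The connection $\pi_*\sG$ has only scalar endomorphisms, and its determinant has finite order prime to $p$. Its deformation ring is $k$ in case (I), and is Artinian in case (II).
\end{lemma}

\begin{proof}
By the K\"unneth formula, $\sG$ has only scalar endomorphisms, and $H^1_{dR}(Z,\Eend(\sG))=0$ in case (I). In case (II), the K\"unneth formula shows that the external tensor product of deformations of $E_Y$ and $E_Y^\vee$ is bijective on tangent spaces and injective on obstruction spaces. So $R_\sG\simeq R_{E_Y}\otimes_kR_{E_Y}$ is Artinian.

Let $g\in\Gamma$ be non-trivial. The connection $\Hhom(g^*\sG,\sG)$ is an external tensor product. At least two of its factors are among $E_Y$, $E_Y^{\otimes2}$ and their duals. The eigenvalue of the $p$-curvature of such a factor is $\pm u$ or $\pm2u$, which is non-zero. Horizontal sections are killed by the $p$-curvature, so these factors have no $H^0_{dR}$. By the K\"unneth formula, $\Hhom(g^*\sG,\sG)$ has no de Rham cohomology in degrees $0$ and $1$. Since
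$$\Eend(\pi_*\sG)=\pi_*\bigoplus_{g\in\Gamma}\Hhom(g^*\sG,\sG),$$
the functor $\pi_*$ induces a Lefschetz map on the cohomology of endomorphisms. Thus $R_{\pi_*\sG}\simeq R_\sG$.

Finally $\pi^*\det\pi_*\sG=\bigotimes_gg^*\det\sG$ is the trivial connection. As $H^0_{dR}(Z)=k$, the determinant is associated with a character $\Gamma\to k^\times$.
\end{proof}

\subsection{Irreducibility}

Let $Z^\sharp=(U\times\Pb^\circ_{\Z/2})^r\times\Pb^\circ_\Gamma$, a finite \'etale cover of $Z$. We write $u_i,\gamma_i,\varphi_i$ for the pullbacks from the $i$-th factor $U$. On $Z^\sharp$, the $p$-curvatures of the conjugates $g^*\sG$ have the eigenvalues $u_i-u_{i+1}$, for $i\in\Z/r$. These are non-zero and pairwise distinct. We impose the following conditions on a tangent $2$-plane of $Z^\sharp$, at a point where all the forms are regular.
\begin{itemize}
\item[(i)] The restrictions of the $u_i-u_{i+1}$ are non-zero and pairwise distinct.
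\item[(ii)] In case (II), the restrictions of $d\varphi_1,d\varphi_2$ are linearly independent, and so are those of $\gamma_1,\gamma_2$.
\end{itemize}
The forms in each pair in (ii) come from different factors, so the conditions hold on a dense open subset of the Grassmann bundle. Let $\sP$ be the dense open set of tangent planes of $Z/\Gamma$ all of whose preimages satisfy them.

\begin{proof}[Proof of Theorems \ref{thm:lift} and \ref{thm:rank}]
Apply Proposition \ref{prop:lef} to $Z/\Gamma$, $\sF=\Eend(\pi_*\sG)$ and $\sP$. We obtain a smooth projective surface $X$, which lifts to $W(k)$ in case (II). The connection $(\pi_*\sG)|_X$ has rank $r$ in case (I) and rank $2p^2$ in case (II). It has all the properties listed in Lemma \ref{lem:ind}. In particular it is indecomposable, so $\tilde X=\pi^{-1}(X)$ is connected. By (i), its $p$-curvature is not nilpotent.

Only irreducibility is left. The pullback to $\tilde X$ is $\bigoplus_gg^*\sG$, and $\Gamma$ permutes the summands transitively. By (i), they are pairwise non-isomorphic at the generic point. It is therefore enough to show that $\sG|_{\tilde X}$ is irreducible. In case (I) it has rank one.

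In case (II) we may pass to a component of the preimage of $\tilde X$ in $Z^\sharp$. Let $K$ be its function field and let $\partial_1,\partial_2$ be a basis of $\mathrm{Der}_k(K)$. Put $w_j=(u_1-u_2)(\partial_j)$. By \eqref{eq:u}, the $p$-curvature of $\sG$ satisfies $\psi(\partial_j)^p=w_j^p\cdot\id$. By \eqref{eq:du} we have
$$dw_j=\gamma_1(\partial_j)\,d\varphi_1-\gamma_2(\partial_j)\,d\varphi_2.$$
Condition (ii) gives $dw_1\wedge dw_2\neq0$, so $w_1,w_2$ is a $p$-basis of $K$. Hence $\psi(\partial_1)$ and $\psi(\partial_2)$ generate over $K^p$ a field $L$ of horizontal endomorphisms, of degree $p^2$.

Let $S$ be a non-zero subconnection of the generic fibre. It is preserved by the $p$-curvature, so $L$ embeds into the horizontal endomorphisms of $S$. Horizontal elements which are linearly independent over the field of constants $K^p$ are linearly independent over $K$. Therefore
$$L\otimes_{K^p}K\simeq K[\epsilon_1,\epsilon_2]/(\epsilon_1^p,\epsilon_2^p)$$
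acts faithfully on $S$. A vector which is not killed by $(\epsilon_1\epsilon_2)^{p-1}$ generates a free submodule. Thus $\dim_KS\geq p^2=\rk\sG$, and $\sG$ is irreducible.
\end{proof}

\section{Concluding observations}\label{sec:concl}

\subsection{Rescaling the $p$-curvature}

On a variety which lifts to $W_2(k)$, the $p$-curvature of a connection can be rescaled over the ring $k[t]/(t-1)^p$ \cite[Theorem A.4]{EG20}. The connection of Theorem \ref{thm:lift} is accordingly a non-reduced isolated point of its moduli space. It shows that this infinitesimal rescaling need not extend over $k[[t-1]]$, even when the variety lifts to $W(k)$. In the other direction, \cite[Corollary A.7]{EG20} implies that for odd $p$ the surfaces of Theorems \ref{thm:rank} and \ref{thm:triv} do not lift to $W_2(k)$.

\subsection{Liftability and Chern classes together}

Theorem \ref{thm:lift} provides a liftable surface, and Theorem \ref{thm:triv} a bundle with vanishing Chern classes. We have not obtained both at once: the proof of Proposition \ref{prop:p} depends on the numerically non-trivial line bundle $M$, without which the twist in Lemma \ref{lem:exist} could be rescaled.

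\begin{question}
Let $X/k$ be a smooth projective variety which lifts to $W_2(k)$. Does every rigid flat connection on $X$ with numerically trivial Chern classes have nilpotent $p$-curvature?
\end{question}

\end{document}
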